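\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Int}{\mathrm{Int}\,}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}

\title[Symmetry groups of Heegaard splittings]
{Symmetry groups of Heegaard splittings of hyperbolic 3-manifolds are finitely generated modulo eyeglass twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the symmetry group, or Goeritz group, of every Heegaard splitting of a closed orientable hyperbolic 3-manifold is generated by eyeglass twists together with finitely many further elements. There is no restriction on the genus, and the splitting may be weakly reducible or stabilized.
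\end{abstract}

\begin{small}
\hspace{2em}\textbf{2020 Mathematics Subject Classification}: 57K30; 57K20, 57K32, 20F05.

\hspace{2em}\textbf{Keywords}: Heegaard splitting, Goeritz group, eyeglass twist.
\end{small}

\section*{Introduction}

Let $V$ be a handlebody embedded in a closed orientable 3-manifold $M$. Its {\it symmetry group} $\MCG_+(M,V)$ consists of the isotopy classes of orientation-preserving automorphisms of the pair. Koda \cite{Kod11} investigated the finiteness properties of these groups for $M=S^3$, and obtained finite presentations for spatial graphs and for reducible handlebody-knots of genus two. He singled out the problem of finding generators when the exterior of $V$ is a handlebody too. We then call $V$ a {\it Heegaard handlebody}, and the group is also known as the {\it Goeritz group} of the splitting. Minsky \cite{Gor07} asked when it is finitely generated.

In genus two, the group is finitely presented for $S^3$ by Goeritz \cite{Goe33}, Akbas \cite{Akb08} and Cho \cite{Cho08}, and for all reducible splittings by Cho-Koda \cite{CK19}. For $S^3$ in higher genus, Powell \cite{Pow80} proposed a finite generating set, and Freedman-Scharlemann \cite{FS18} confirmed it in genus three. Scharlemann \cite{Sch20} proved that, in every genus, the conjugates of Powell's elements and the {\it eyeglass twists} generate. A preprint of Iguchi \cite{Igu26}, which we do not use, announces Powell's conjecture in general. For other manifolds, the general results concern strongly irreducible splittings. The group is finite if the distance is at least four, by Johnson \cite{Joh10a}, and it is finitely generated if $M$ is irreducible and atoroidal, by Iguchi \cite{Igu20}.

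An eyeglass twist is determined by two disjoint disks on opposite sides of the Heegaard surface and an arc joining them. Thus every weakly reducible splitting has an evident infinite supply of symmetries. Our aim is to show that only finitely many others are needed.

\begin{theorem*}
Let $V$ be a Heegaard handlebody in a closed orientable hyperbolic $3$-manifold $M$. Then $\MCG_+(M,V)$ is generated by eyeglass twists together with finitely many further elements.
\end{theorem*}

This extends Scharlemann's description from $S^3$ to all closed hyperbolic manifolds. A strongly irreducible splitting has no non-trivial eyeglass twist, so the hyperbolic case of Iguchi's theorem is a special case. We do not assert that the subgroup generated by the eyeglass twists is finitely generated, or that the quotient by it is finitely presented.

\vspace{1em}

Here is the plan of the paper. In Section \ref{sec:prelim} we represent symmetries, modulo eyeglass twists, by loops of functions on $M$. The bifurcation responsible for the twists is the one behind the handleswaps of Juh\'asz-Thurston-Zemke \cite{JTZ21}. In Section \ref{sec:sphere} we treat loops supported in a ball. This needs a version of Scharlemann's theorem, for which we give a short direct proof. In Section \ref{sec:turns} we show that loops of functions with boundedly many critical points on a fixed 1-skeleton lie in a finitely generated group. The remaining sections show that every loop can be put in this form. Section \ref{sec:thin} is a thin position argument in the sense of Gabai \cite{Gab87}. The thinning of paths goes back to Bachman \cite{Bac08}, and its combination with angle structures to Lackenby \cite{Lac08} and Johnson \cite{Joh10b}. That argument needs a boundary, which Section \ref{sec:obstacles} produces from a subsurface of the Heegaard surface. In Section \ref{sec:main} we find such subsurfaces from the area bound of Colding-Gabai-Ketover \cite{CGK18}, on which \cite{Igu20} also rests.

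\begin{notation}
We work in the smooth category, but allow piecewise smooth homeomorphisms when comparing cell decompositions. We write $\Diff_0$ for the identity component of a diffeomorphism group, and $f\psi$ for $f\circ\psi$. A function $f$ on $M$ is {\it generic} on a complex or a surface with corners if three conditions hold: $f$ has no critical point there; its restrictions to the strata are Morse, with no critical point on their boundaries; and the values at these critical points and at the vertices are distinct. A quantity is {\it bounded} if it is bounded in terms of the data fixed beforehand.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Eyeglass twists}

Let $V\subset M$ be a Heegaard handlebody and $S=\partial V$. Take disjoint properly embedded disks $D\subset V$ and $D'\subset M\setminus\Int V$, and an arc in $S$ that joins $\partial D$ to $\partial D'$ and is otherwise disjoint from them. Regard $S$ as a surface with two tubes attached on opposite sides, whose meridian disks are $D$ and $D'$. The arc joins a foot of the first tube to a foot of the second. Carry the first foot along the arc, once around the second foot, and back, without rotating it. The resulting element of $\MCG_+(M,V)$ is an {\it eyeglass twist} \cite{FS18}. These elements generate a normal subgroup $\E$, and we set
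\[ \G(M,V)=\MCG_+(M,V)/\E . \]
A {\it bubble} is a ball in $M$ whose boundary meets $S$ in one circle. Its {\it genus} is the genus of the part of $S$ inside it.

\subsection{Monodromy of a path of functions}

A critical point of a function on $M$ is {\it low} if its Hessian has at least two positive eigenvalues, and {\it high} if it has at least two negative ones. Let $\F$ be the open subset of $C^\infty(M)$ consisting of the functions all of whose critical points are low or high. It contains all Morse functions. Along a generic path in $\F$, pairs of critical points of indices $(0,1)$ or $(2,3)$ may be born or die, but pairs of indices $(1,2)$ may not.

For a Morse function $f$ and a generic metric, the descending manifolds of the low points form a graph. Its regular neighborhood $V_f$ is a Heegaard handlebody. Its genus, which we call the {\it genus} of $f$, is $1+c_1-c_0$, where $c_i$ counts the critical points of index $i$.

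\begin{lemma}\label{lem:monodromy}
A path in $\F$ between Morse functions $f_0$ and $f_1$ determines a diffeomorphism $(M,V_{f_0})\to(M,V_{f_1})$ up to isotopy and eyeglass twists. This {\rm monodromy} depends only on the homotopy class of the path. For an isotopy $\psi_s$, the monodromy of $f\psi_s$ is $\psi_1^{-1}\psi_0$.
\end{lemma}

\begin{proof}
Call a function in $\F$ together with a metric {\it separated} if some closed surface transverse to the gradient has all low points below it and all high points above it. This is an open condition, and the surface is unique up to sliding along the flow. So a path of separated pairs gives an isotopy of surfaces, and homotopic paths of separated pairs give the same mapping class.

A pair with finitely many critical points is separated unless a gradient line descends from a low point to a high point. The descending manifolds of low points and the ascending manifolds of high points have dimension at most one. Hence a generic path of pairs is separated. A generic two-parameter family is separated except at finitely many parameters. At each of these the function is Morse, and the only failure of transversality is one line descending from a point $a$ of index 1 to a point $b$ of index 2. Compare \cite{JTZ21}.

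The space of metrics is convex, so it remains to go once around such a parameter. Keeping the flow, reorder the critical values so that the other low points come first, then $b$, then $a$, then the other high points. For nearby parameters, the transverse surface is a level between $b$ and $a$ with two tubes attached. One lies above it, around the descending arc of $a$, and one lies below it, around the ascending arc of $b$. Going around the parameter carries a foot of one tube around a foot of the other, which is an eyeglass twist. The last assertion follows by pulling back the metric.
\end{proof}

A {\it Heegaard function} of genus $g$ is a Morse function $f$ with $2g+2$ critical points, negative at the low ones and positive at the high ones, so that $V_f=\{f\le0\}$. We recall two standard facts from Cerf theory, see Laudenbach \cite{Lau14}. Every Morse function is joined in $\F$ to a Heegaard function, by reordering and by cancelling superfluous extrema. Two Heegaard functions with the same handlebody are joined through Heegaard functions with that handlebody, by handle slides. Consequently, every element of $\MCG_+(M,V_f)$ that lies in $\Diff_0(M)$ is the monodromy of a loop of Heegaard functions.

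\subsection{Cancelling extrema on a surface}

\begin{lemma}\label{lem:cancel}
Let $F\subset M$ be a sphere or a disk, and let $f\in\F$ be generic on $F$. There is a path in $\F$ from $f$ to a function $f'$ that is generic on $F$, supported arbitrarily close to a compact subset of $\Int F$, with the following property. If $F$ is a sphere, $f'|_F$ has two critical points. If $F$ is a disk, the number of critical points of $f'|_F$ is bounded in terms of the number of corners and critical points on $\partial F$.
\end{lemma}

\begin{proof}
Put $u=f|_F$. The {\it basin} of an interior extremum $p$ of $u$ is the largest open disk filled by $p$ and regular closed level curves. Unless $F$ is a sphere with two critical points, the frontier of the basin meets $\partial F$ or contains a saddle $q$. In the second case it is a simple closed curve, and we call $p$ {\it cancellable}, or it is a figure eight.

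Suppose that $p$ is a cancellable minimum. Choose product coordinates $(x,z)$ near the closed basin, with $F=\{z=0\}$ and $f=u(x)\pm z$ near $q$. Let $u_\tau$, $0\le\tau\le1$, be a deformation of $u$ supported near the closed basin, in which $p$ rises, travels to $q$ and cancels it. We keep the saddle at $q$ until it is cancelled, and we keep $u_\tau(q)$ constant. For a bump function $\sigma$ with $\sigma(0)=1$ and a small $\varepsilon$, set
\[ f_r(x,z)=f(x,z)+u_{r\sigma(z/\varepsilon)}(x)-u(x),\qquad 0\le r\le 1. \]
On the line $x=q$ we have $\partial f_r/\partial z=\pm1$. Every other critical point of a slice $z=\mathrm{const}$ in this region is a non-degenerate minimum of the slice. So all new critical points are low, and $f_r\in\F$. The function $f_1|_F$ has lost $p$ and $q$. A cancellable maximum is removed in the same way, creating only high points.

Repeat until no cancellable extremum remains. A figure eight frontier has a lobe bounding a disk in $\Int F$ that is disjoint from the basin. An innermost such disk would contain a cancellable extremum, so there is none. This settles the sphere. In a disk, every basin now reaches $\partial F$ at its own corner or critical point. This bounds the number of extrema, and the Euler characteristic bounds the number of saddles.
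\end{proof}

We say that this path {\it simplifies} $f$ on $F$.

Let $\Gamma\subset M$ be a graph. A {\it turn} is a critical point of the restriction of a function to an edge. An {\it $N$-path} is a path in $\F$, in general position with respect to $\Gamma$, along which there are at most $N$ turns. For a Morse function $f$ and $\psi,\psi'\in\Diff_0(M)$, write $\psi\sim_N\psi'$ if there is an isotopy $\psi_s$ between them such that the path $f\psi_s$ is homotopic in $\F$, relative to its ends, to an $N$-path. This relation is symmetric and transitive.

A {\it flap} of a graph is an embedded disk that meets the graph in one arc of its boundary. This arc, the {\it base}, must lie in the interior of an edge. The rest of the boundary is the {\it outer arc}. The isotopy that pushes the base across the flap to the outer arc is a {\it disk move}.

\begin{lemma}\label{lem:flap}
For every $n$ there is an $N$ with the following property. If $\psi'$ is obtained from $\psi$ by a disk move of $\psi(\Gamma)$, and both graphs have at most $n$ turns for $f$, then $\psi\sim_N\psi'$ by a path supported near the flap.
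\end{lemma}

\begin{proof}
Simplify $f$ on the flap. The resulting function on the flap has one of finitely many topological types, so the move can be made through arcs with boundedly many turns. Then undo the simplification. If $f_r$ is the simplification and $\psi_s$ is the move, this path consists of three sides of the square $f_r\psi_s$.
\end{proof}

\section{Symmetries supported in a ball}\label{sec:sphere}

Let $B\subset M$ be a ball, and let $f$ be a Morse function that is generic on $P=\partial B$. A critical point of $f|_P$ is {\it inward} if $f$ increases into $B$ there. A saddle of $f|_P$ is {\it merging} if it joins two components of a sublevel set of $f|_P$. Set
\begin{equation}\label{eq:k}
k(f,B)=1+c_1-c_0+m-e,
\end{equation}
where $c_i$ counts the critical points of index $i$ in $B$, $m$ counts the inward merging saddles, and $e$ counts the inward minima.

\begin{lemma}\label{lem:bubble}
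There is a path in $\F$, supported near $P$, from $f$ to a Morse function $f'$ whose gradient in a suitable metric is tangent to $P$, and for which $B$ is a bubble of genus $k(f,B)$.
\end{lemma}

\begin{proof}
Simplify $f$ on $P$. By Morse's formula, the sum of $(-1)^{\mathrm{index}}$ over the critical points in $B$ and the inward critical points of $f|_P$ is always $1$. Cancelling a minimum with a merging saddle changes only those terms of this sum that occur in \eqref{eq:k}, so it preserves $k$. Cancelling a maximum with a non-merging saddle changes no term of \eqref{eq:k}.

Now $f|_P$ has one minimum $p$ and one maximum $q$. Alter $f$ in the normal direction so that these become local extrema of $f$. This is a path in $\F$. Near $p$ it creates a point of index 1, which lies in $B$ exactly when $p$ was not inward. We can now take the gradient tangent to $P$. The surface separating low from high points then meets $P$ in one circle. The descending graph in $B$ has $c_0+1$ vertices and $c_1+1-e$ edges, so its rank is $k$.
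\end{proof}

We say that this path {\it straightens} $P$. The next statement is close to the theorem of \cite{Sch20}, and we claim novelty only for the proof.

\begin{proposition}\label{prop:sphere}
For every Heegaard handlebody $V\subset S^3$, the group $\G(S^3,V)$ is finitely generated. For every splitting $(M,V')$, the elements supported in a given bubble have finitely generated image in $\G(M,V')$.
\end{proposition}

\begin{proof}
The first assertion in genus $g$ implies the second for bubbles of genus $g$. Indeed, capping off the bubble maps its symmetry group, relative to the boundary, onto $\MCG_+(S^3,V)$. The kernel is the finitely generated disk-pushing group, and every eyeglass twist lifts to an eyeglass twist.

We prove the first assertion by induction on $g$. It is clear for $g\le1$ and is Goeritz's theorem for $g=2$, so let $g\ge3$. Let $\mathcal R$ be the graph of isotopy classes of reducing spheres for $V$, where edges join disjoint spheres. By Waldhausen's uniqueness theorem \cite{Wal68}, there are finitely many orbits of vertices and of edges. The stabilizer of a vertex is generated, up to finite index, by the elements supported in the two bubbles that the sphere bounds. By induction, $\G(S^3,V)$ therefore acts on $\mathcal R/\E$ with finite quotient and finitely generated vertex stabilizers. It suffices to find an invariant component of $\mathcal R/\E$.

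Fix a Heegaard function $f_0$ for $V$. Any element $\phi$ is the monodromy of a generic loop $f_s$ of Morse functions based at $f_0$. Let $B_r$, $0<r<\pi$, be concentric round balls. For fixed $s$, the number $k(f_s,B_r)$ is defined for all but finitely many $r$, and it runs from $0$ to $g$. We claim that it jumps by at most $2$.

There are three events of codimension one. The birth of two critical points on the sphere does not change \eqref{eq:k}. When two critical values on the sphere cross, at most two saddles exchange their types, and $k$ changes by at most $1$. When a critical point of $f_s$ enters $B_r$, one critical point on the sphere becomes inward or ceases to be inward. The quadratic models show that $k$ is unchanged if that point is an extremum, and increases by $0$ or $1$ if it is a saddle.

An event of codimension two consists of two independent events as above, or involves one cluster of critical points on the sphere with a common value. If the cluster contains no critical point of $f_s$, it has at most three points, counted with multiplicity. None of them changes sides, and the number of merging saddles minus the number of minima in the cluster is constant. So $k$ changes by at most $1$. Otherwise the cluster has at most two points. The net effect is then one change of side together with at most one birth or one exchange of heights, and $k$ changes by at most $2$. This proves the claim.

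Since $g\ge3$, for every $s$ there is an $r$ with $0<k(f_s,B_r)<g$. Straightening $\partial B_r$ and applying the monodromy back to $f_0$ gives a vertex of $\mathcal R/\E$. The construction persists for nearby $s$ and gives the same vertex. Two different spheres can be straightened simultaneously, so they give equal or adjacent vertices. Using the same choice at $s=0$ and $s=1$, we obtain an edge path from a fixed vertex to its image under $\phi^{-1}$.
\end{proof}

\begin{corollary}\label{cor:ball}
Let $f$ be a Morse function on $M$ and let $B$ be a ball.
\begin{enumerate}
\item The monodromies of the loops at $f$ supported in $B$ lie in a finitely generated subgroup of $\G(M,V_f)$.
\item If a Morse function of the same genus agrees with $f$ outside a compact subset of $\Int B$, it is joined to $f$ by a path in $\F$ supported in $\Int B$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Straighten a sphere just outside $B$. This path commutes with the loops, as the supports are disjoint. Keeping the gradient fixed on and outside the sphere, we see that the monodromies are supported in one bubble.

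(2) Straighten a sphere just inside $B$, in the same way for both functions. The two splittings of the bubble have equal genus, so they are isotopic relative to its boundary by \cite{Wal68}. The Cerf theory recalled above, applied inside the bubble, gives the path.
\end{proof}

\section{Loops with few turns}\label{sec:turns}

From now on $M$ is closed and hyperbolic. Its mapping class group is finite by Mostow rigidity and Gabai-Meyerhoff-Thurston \cite{GMT03}. Fix a Heegaard function $h$ of genus $g$ with $V=V_h$. Fix a smooth triangulation with 1-skeleton $\Gamma_0$ and 2-skeleton $X_0$, on which $h$ is generic. Unless another graph is named, $N$-paths and $\sim_N$ refer to $\Gamma_0$. A set of loops with a common base point is {\it tame} if its monodromies lie in a finitely generated group.

A {\it complex} is the 2-skeleton $X$ of a decomposition of $M$ into embedded closed cells. If $f$ is generic on $X$, the {\it special points} are the vertices and the critical points of $f$ on the edges and faces. The {\it size} of $(f,X)$ is the number of cells plus the number of special points. Let $\mathcal X_n$ be the space of such pairs of size at most $n$, with $f$ in the component of $\F$ that contains $h$.

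\begin{lemma}\label{lem:pairs}
The space $\mathcal X_n$ has finitely many path components, and the loops in each are tame.
\end{lemma}

\begin{proof}
There are finitely many complexes with at most $n$ cells, up to isotopy. Cut the faces along the level sets through the special points. Record the resulting picture, the order of the special values, and the position of the level surface relative to $X$ at each special point. There are finitely many such records. A record determines the germ of $f$ along $X$, up to isotopy and reparametrization of $\mathbb R$. Indeed, we match the local models at the special points, and between consecutive special values the level graphs in $X$ move by isotopy. The same construction shows that a self-equivalence of the germ is determined, up to isotopy, by a symmetry of the record and by Dehn twists along closed level curves in faces. So these self-equivalences form a finitely generated group.

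An equivalence that is the identity near $X$ is isotopic to the identity within the 3-cells. Thus, up to finitely many records and finitely many generators, we need only consider functions with a given germ along a given $X$. They differ only inside the 3-cells. Their genus is a constant plus the sum of the non-negative integers $k(f,B)$, where $B$ runs over the slightly shrunken 3-cells. So these integers take finitely many values, and Corollary \ref{cor:ball}(2) gives finitely many components. A loop of such functions is a product of loops supported in single cells, and Corollary \ref{cor:ball}(1) applies.
\end{proof}

\begin{proposition}\label{prop:tame}
For every $N$, the $N$-loops based at $h$ are tame.
\end{proposition}

\begin{proof}
Call a path in $\F$ {\it $n$-cellular} if it is a concatenation of paths that lift to $\mathcal X_n$, such that at each junction the two complexes are related by a chain of inclusions within $\mathcal X_n$. We claim that the $n$-cellular loops at $(h,X_0)$ are tame. Choose a base pair in each component of $\mathcal X_n$. For each base pair $(f,X')$ and each complex $X\subset X'$, choose a path from $(f,X)$ to its own base pair. A path of pairs with the larger complex restricts to one with the smaller complex. So every junction can be moved to a base pair. Hence every $n$-cellular loop is homotopic to a product of the finitely many chosen paths, their inverses, and loops in $\mathcal X_n$. The claim follows from Lemma \ref{lem:pairs}.

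It remains to homotope an $N$-loop $f_s$ to an $n$-cellular one, with $n$ depending only on $N$ and the fixed data. We may assume that the loop is in general position with respect to $X_0$. Let $X'$ consist of $\Gamma_0$ and a parallel copy of each face.

Fix $s$. Take balls around the vertices and the turns, so small that $f_s$ is nearly linear on each. Let $X$ be a small perturbation of $X_0$ fixing $\Gamma_0$. Let $X^+$ be the union of $X$ and the boundaries of the balls, and let $X^\circ$ be $X^+$ minus the open balls. We may assume that $f_s$ is generic on $X^\circ$. Simplify $f_s$ on the faces of $X$ minus the balls, away from $X'$, and write the result as $f_s+\beta$. Since $\F$ is open, the same path of increments can be added to $f_{s'}$ for all $s'$ near $s$. The pairs $(f_{s'}+\beta,X^\circ)$ then form a path of bounded size. For generic $s'$ near $s$, the function $f_{s'}+\beta$ is also generic and of bounded size on $X^+$, which contains both $X^\circ$ and $X$.

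Cover the loop by finitely many such intervals, using $X_0$ and $\beta=0$ at the base point. At a generic time in an overlap we have a function $f$ and two sets of data $(X_1,\beta_1)$ and $(X_2,\beta_2)$. Simplify $f$ on the faces of $X'$ by an increment $\beta'$ whose support misses $X_1$, $X_2$ and the supports of $\beta_1$ and $\beta_2$. Consider the path
\[ f+\beta_1\ \to\ f+\beta_1+\beta'\ \to\ f+\beta'\ \to\ f+\beta_2+\beta'\ \to\ f+\beta_2 . \]
Its four legs are constant near $X_1$, $X'$, $X'$ and $X_2$ respectively, and we change complexes through $X_i\cup X'$. So it is cellular of bounded size. As the supports are disjoint, it is homotopic to the path that passes through $f$. Inserting these paths gives the required loop.
\end{proof}

\section{Thin position for angled systems}\label{sec:thin}

Let $W\subset M$ be a compact submanifold. Suppose we are given disjoint proper arcs in $W$, called {\it edges}, with union $\Gamma$. Suppose also that we are given finitely many polygons, called {\it faces}, with disjoint embedded interiors, whose sides are alternately edges and arcs in $\partial W$. A {\it corner} is a sector between consecutive faces around an edge. Assign an angle in $(0,\pi)$ to each corner, with sum $2\pi$ around each edge. A {\it circuit} is a closed path that alternately runs alongside a face, from one of its sides to a different one, and turns through a corner. Its {\it length} is the number of these corners. Its {\it weight} is the sum of $\pi$ minus the angle over them.

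We call these data an {\it angled system} if, in some finite cover $\widetilde W$, every circuit has weight greater than $2\pi$. There are finitely many angles, so there is an $\varepsilon>0$ such that every circuit $c$ in $\widetilde W$ satisfies
\begin{equation}\label{eq:weight}
\mathrm{weight}(c)-2\pi\ \ge\ \varepsilon\cdot\mathrm{length}(c).
\end{equation}

Fix an angled system and a function $\eta$ near $\partial W$ in general position. In this section $f$ is any Morse function on $M$ with $2g+2$ critical points that is a positive multiple of $\eta$ near $\partial W$. All bounds are independent of $f$. A {\it position} is an element $\delta$ of $\Diff_0(W\ \mathrm{rel}\ \partial W)$ with $f$ generic on $\delta(\Gamma)$. We identify positions that are isotopic through positions, since everything below is stable under small perturbations. We picture a position as the graph $\delta(\Gamma)$. Its {\it face systems} are those isotopic to the image of the faces by an isotopy fixing this graph. Flaps and faces are called {\it disjoint} if they meet only in the graph and in $\partial W$.

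\subsection{Level flaps}

A {\it reduction} is a disk move that lowers the number of turns. A {\it lower flap} at level $t$ is a flap whose outer arc lies in $f^{-1}(t)$ and whose base has exactly one turn, a minimum. Pushing along it, and perturbing, raises this minimum to about $t$. It contains a lower flap at every generic level between the minimum and $t$. {\it Upper flaps} are defined symmetrically, and both kinds are {\it level flaps}. A {\it thinning} is a push along disjoint level flaps with disjoint bases.

The {\it width} of a position is the number of pairs consisting of a minimum and a higher maximum. Thinning does not increase it. A {\it reducing pair} consists of a lower flap at level $t$ and a disjoint upper flap at a level $t'<t$, such that the minimum is below the maximum. If the two bases are disjoint, the pair gives a thinning that lowers the width. If the bases of a lower and an upper flap meet, then the flaps contain level flaps at a common level whose bases share an endpoint, and pushing along these removes two turns. A family of disjoint flaps is {\it effective} if it contains a reducing pair or the flap of a reduction.

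\begin{lemma}\label{lem:count}
There is an $n_0$ with the following property. Take a position with more than $n_0$ turns, a generic face system $\D$, and finitely many flaps and faces disjoint from $\D$. Then there is an effective family disjoint from these flaps and faces.
\end{lemma}

\begin{proof}
Suppose that there is no such family. We bound the number of turns. The {\it pattern} at level $t$ is the union of the arc components of $f^{-1}(t)$ in the faces of $\D$. An arc is {\it returning} if its ends lie on one side of a face and this side is an edge. It cuts off a flap. This flap does not give a reduction, so it is a level flap.

The {\it fixed values} are the critical values of $f$, of $f|_{\partial W}$ and of $f$ on the sides of faces in $\partial W$, and the values at the ends of these sides. Their number is bounded. A {\it gap} is an interval from the height of a minimum up to the height of a maximum that contains the height of no other turn.

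{\it Step 1. Each gap contains a generic level with boundedly many returning arcs, and with none if the gap contains no fixed value.}

Suppose that all generic levels in the gap have returning arcs. No level has both kinds, for they would give a reducing pair. The minimum at the bottom of the gap has a tiny lower flap, in a generic upward direction, disjoint from all the given flaps and faces. So just above the bottom there are only lower flaps. Likewise, just below the top there are only upper flaps. Hence there is a level $t$ with lower flaps just below it and upper flaps just above it, none of which persists across $t$.

If $t$ is not a fixed value, an arc of each kind runs into the same saddle of a face, and all four separatrices of this saddle reach the boundary. The two arcs share a separatrix, so the two flaps are adjacent along one side of the face. Their union, slightly enlarged, is a flap with two turns in its base and a monotone outer arc. This is a reduction, a contradiction. So $t$ is a fixed value. Every returning arc just below $t$ then runs into one of the boundedly many turns or ends of sides in $\partial W$, and Step 1 follows.

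{\it Step 2. These levels meet the graph in boundedly many points.}

The level surface in $W$ has bounded topology, hence so does its preimage in $\widetilde W$. Let $R$ be a regular neighborhood of the lifted pattern in this preimage. Let $\widehat R$ be $R$ capped off by disks, and let $l$ be the bounded number of ends of the pattern on $\partial\widetilde W$. Counting vertices and arcs gives
\begin{equation}\label{eq:GB}
\sum_c\bigl(\mathrm{weight}(c)-2\pi\bigr)=\pi l-2\pi\chi(\widehat R),
\end{equation}
where $c$ runs over the components of $\partial R$. The right side is bounded above, because $R$ has bounded genus. All but boundedly many $c$ avoid the ends and the returning arcs, and are circuits. By \eqref{eq:weight}, the total length is bounded.

{\it Step 3. The number of gaps is bounded.}

It suffices to consider the gaps in an interval without fixed values. Over it, $\widetilde W$ is a product of a level surface and an interval. Let $t_1<\dots<t_m$ be the levels chosen in these gaps, and cut the faces in $\widetilde W$ along all their patterns. There are no returning arcs, so all but boundedly many pieces are rectangles between parallel arcs. For $i\ge2$, lift the minimum at the bottom of the $i$th gap. Let $Z_i$ be the union of the pieces that can be reached from this lift by crossing segments of edges. All these segments have heights between $t_{i-1}$ and $t_i$, so different $Z_i$ share no piece. Discarding boundedly many indices, we may assume that each $Z_i$ consists of rectangles.

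The segment through the minimum has both ends at level $t_i$. Therefore every rectangle of $Z_i$ has both arcs at level $t_i$. It follows that the $Z_i$ are disjoint and miss $\partial\widetilde W$. A thickening of $Z_i$ is an interval bundle over a surface $F_i$, with horizontal boundary at level $t_i$. Applying \eqref{eq:weight} and \eqref{eq:GB} to this boundary shows that $F_i$, capped off, has negative Euler characteristic. So $F_i$ contains a punctured torus. We obtain a curve $\alpha_i$ just below level $t_i$, and a vertical annulus $A_i$ with boundary at level $t_i$, such that $\alpha_i\cdot A_j=\pm\delta_{ij}$.

Push $\alpha_i$ down to level $t_1$ in the product. It does not cross $\partial A_j$ for $j\ge i$, so the intersection matrix remains triangular with diagonal entries $\pm1$. The curves are therefore independent in the homology of that level surface. This proves Step 3.

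Every monotone arc between two turns crosses a whole gap. So Steps 2 and 3 bound the number of turns.
\end{proof}

\subsection{Connecting positions with few turns}

\begin{proposition}\label{prop:thin}
There is a position with at most $n_0$ turns. For $n\ge n_0$, any two positions with at most $n$ turns are joined by disk moves through positions with at most $n$ turns.
\end{proposition}

\begin{proof}
Order the positions first by the number of turns and then by width. A least position has no effective family, so Lemma \ref{lem:count} gives the first assertion.

Any two positions are joined by some sequence of disk moves. Fix $b>n_0$, and let $\Pi$ be the set of classes of positions with fewer than $b$ turns, under disk moves among such positions. We construct a map $\rho$ from the positions with $b$ turns to $\Pi$ such that
\begin{itemize}
\item[(i)] every reduction of $x$ lies in $\rho(x)$,
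\item[(ii)] $\rho$ is unchanged by thinning, and
\item[(iii)] $\rho$ is unchanged by disk moves that keep the number of turns.
\end{itemize}
By (i) and (iii), the positions with $b$ turns can then be removed from any sequence in which $b$ is the largest number of turns and the ends have fewer. This proves the proposition.

For a family $\LL$ of disjoint flaps of $x$, let $\B(\LL)$ be the set of positions obtained by pushing along flaps of $\LL$, or along level flaps contained in its level flaps, whose bases have disjoint interiors. An edge $e$ and the flaps based on it have a neighborhood $e\times D^2$ in which all the new arcs are graphs over $e$. These neighborhoods are disjoint for different edges. So two members of $\B(\LL)$ that differ on one edge differ by a disk move. A diffeomorphism supported in such a neighborhood is determined up to isotopy by the image of $e$. Hence we may identify members of $\B(\LL)$ with their graphs.

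We define $\rho(x)$, and prove (i) and (ii), by induction on the width of $x$. Every position smaller than $x$ already has a {\it value} in $\Pi$, namely its class or its image under $\rho$. Let $\LL$ be an effective family consisting of level flaps and flaps of reductions. We claim that all members of $\B(\LL)$ smaller than $x$ have the same value.

{\it Case 1.} Suppose that some member has an arc $e^*$ with fewer turns than the corresponding edge $e$ of $x$. In any member smaller than $x$ we can put $e^*$ in place of its arc over $e$, and then restore the other edges of $x$ one at a time. From the first step on there are fewer than $b$ turns, and the end result is always the same. The claim follows, using (i) for smaller width.

{\it Case 2.} Otherwise, $\LL$ consists of level flaps, and the bases of lower and upper flaps are disjoint. Let $x^*$ be the result of pushing each turn as far as $\LL$ allows. Then $x^*$ is a thinning of every member, because the union or the difference of two level flaps at the same turn is a level flap for the partly pushed graph. The claim follows from (ii) for smaller width.

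Call the common value $\rho(\LL)$. It does not change when $\LL$ is enlarged. Let $\LL'$ be another such family. Flaps can be shrunk toward the edges by an isotopy fixing the graph, so there are face systems $\D_0$ disjoint from $\LL$ and $\D_m$ disjoint from $\LL'$. They are isotopic, so by taking parallel copies we can join them by a sequence $\D_0,\dots,\D_m$ in which consecutive systems are disjoint. Put $\LL_{-1}=\LL$ and $\D_{m+1}=\LL'$. Lemma \ref{lem:count} gives successively effective families $\LL_i$ disjoint from $\LL_{i-1}$ and from $\D_{i+1}$. Thus
\[ \rho(\LL)=\rho(\LL_0)=\dots=\rho(\LL_m)=\rho(\LL'). \]
Let $\rho(x)$ be this value. Then (i) holds.

For (ii), let $y$ be a thinning of $x$. By Lemma \ref{lem:count}, its flaps extend to an effective family $\LL$. If $y$ has smaller width, then $\rho(y)=\rho(\LL)$. If it has the same width, then it has a reduction in $\B(\LL)$ in Case 1, and the thinning $x^*$ of smaller width in Case 2. Again $\rho(y)=\rho(\LL)$.

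We prove (iii) by a second induction on the width of $x$. Let $y$ be obtained from $x$ by a disk move on the edge $e$. An effective family disjoint from its flap gives a position $x'$ that is a reduction of $x$ or a thinning of smaller width. Let $y'$ agree with $y$ on $e$ and with $x'$ on the other edges. Then $x'$ and $y'$ differ by a disk move. If $x'$ is a reduction on $e$, it is a reduction of $y$ too. If it is a reduction on another edge, then $y'$ is a reduction of $y$. If it is a thinning, then $y'$ is a thinning of $y$, and $\rho(x')=\rho(y')$ by induction. In each case $\rho(x)=\rho(y)$.
\end{proof}

\section{Subsurfaces of the Heegaard surface}\label{sec:obstacles}

A connected subset of $M$ is {\it elementary} if its fundamental group has cyclic, possibly trivial, image in $\pi_1(M)$. An {\it anchor} is an embedded product $K=R\times[-1,1]$, where $R$ is a non-empty compact surface each of whose components has boundary and is non-elementary. A Heegaard function of genus $g$ is {\it standard} on $K$ if its restriction is a positive multiple of the second coordinate. We fix a slightly smaller copy $K^0\subset\Int K$.

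We shall use an anchor to select, for each standard function, a class of positions of $\Gamma_0$ with few turns. The exterior of an anchor may contain essential tori, so we deal with these first. Recall that a torus in $M$ bounds a solid torus, or bounds a non-trivial knot exterior contained in a ball. We call such a knot exterior a {\it knotted piece}.

\subsection{Knotted pieces}

\begin{lemma}\label{lem:balls}
Let $Q\subset M$ be a connected irreducible submanifold. Let $E\subset\Int Q$ be a disjoint union of knotted pieces whose boundaries are compressible in $Q$. Then $E$ lies in the interior of a disjoint union of balls in $Q$.

For $Q=M$, say that $\iota\in\Diff_0(M)$ is {\rm clear} of $E$ if $\iota(\Gamma_0)$ misses some such union of balls. The set of clear elements is non-empty and path connected.
\end{lemma}

\begin{proof}
Some component $E_1$ has a compressing disk whose interior misses $E$. The compressed sphere bounds a ball in $Q$. This ball contains $E_1$, since otherwise $M$ would be the union of $E_1$ and a solid torus, and so simply connected. By induction, the components outside this ball lie in disjoint balls. We isotope the boundaries of those balls off the first one and keep the outermost balls.

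For one system of balls, the elements $\iota$ with $\iota(\Gamma_0)$ missing it form a non-empty path connected set, because a generic isotopy of a graph misses finitely many given points. Now take two systems. If their boundaries are disjoint, their union is again a system. If not, surger the first along an innermost disk in the boundary of the second. Either a ball is cut in two or, since $M$ is irreducible and is not $S^3$, one of the two new spheres bounds a larger ball. We obtain a system that is nested with the first and has fewer curves of intersection with the second. Nested systems have a clear element in common, so induction completes the proof.
\end{proof}

\begin{lemma}\label{lem:structure}
For every anchor $K$ there are a submanifold $K^*$ with $K^0\subset K^*\subset\Int K$, an angled system with edges $\Gamma$ in $W=M\setminus\Int K^*$, and a disjoint union $E\subset W$ of knotted pieces, such that
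\begin{enumerate}
\item $W$ is irreducible, and every disjoint union of incompressible tori in $W$ can be isotoped into $E$;
\item $M\setminus\Int E$ is obtained by attaching $2$-handles and $3$-handles to the union $H$ of $K^*$ and tubes around $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the exterior of $K^0$ along disks into balls and boundary-irreducible pieces. In a collar of each boundary component of the latter, choose a proper arc with both ends on that component, whose exterior in the collar is irreducible, boundary-irreducible, atoroidal and anannular. Such arcs exist by Myers \cite{Mye93}. We can isotope them away from the parts of the collars over the cutting disks, and hence into $\Int K$. Let $K^*$ be the union of $K^0$ and tubes around these arcs.

The components of $K^*$ are non-elementary. So $W$ is irreducible, and every incompressible torus in $W$ bounds a knotted piece in $W$. The cutting disks divide $W$ into balls and boundary-irreducible pieces. By the choice of the arcs, no essential annulus in such a piece meets its boundary. Let $E$ be the union of the maximal knotted pieces bounded by the JSJ tori of these pieces. After $E$ is removed, each piece is hyperbolic by Thurston's theorem, with compact geodesic boundary and with a cusp for each component of $E$ in it. This gives (1).

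For each of these hyperbolic manifolds, take the convex hull, in Minkowski space, of the vectors dual to the planes that bound its universal cover. By Kojima \cite{Koj90}, see also Frigerio-Petronio \cite[Section 3]{FP04}, the faces of the hull decompose the manifold into finitely many truncated convex hyperideal polyhedra and one further cell for each cusp. The cell of a cusp is a copy of $T^2\times[0,\infty)$. It is the quotient, by the cusp group, of a convex polyhedron with infinitely many hyperideal vertices. Kojima goes on to subdivide these cells, which we do not do. We take the internal edges, faces and dihedral angles of this decomposition. Then (2) holds, with the faces and the cutting disks as cores of the 2-handles.

A circuit is a closed walk without backtracking in the dual graph of the boundary of a cell, so it contains a simple cycle. By Bao-Bonahon \cite{BB02}, the exterior angles along a simple cycle on a hyperideal polyhedron without ideal vertices add up to more than $2\pi$. This applies also to a contractible simple cycle on the cell of a cusp: lift it, and take the convex hull of the vertices of the faces it meets. Only finitely many non-contractible closed walks on those cells have weight at most $2\pi$. They are non-trivial in $\pi_1(W)$, which is residually finite by Hempel \cite{Hem87}. Choose a finite regular cover in which none of them lifts to a closed walk.
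\end{proof}

\subsection{The class determined by an anchor}

For each anchor we fix the data of Lemma \ref{lem:structure}. We also fix an element $\iota$, clear of $E$, that carries $\Gamma_0$ into $H$ and makes it cross the tubes in parallel strands.

Let $f$ be standard on $K$, and let $\delta$ be a position with at most $n_0$ turns, given by Proposition \ref{prop:thin}. We always squeeze the tubes close to their cores. Each strand then has as many turns as its edge, up to a bounded error. Moreover, the foliation of $H$ by the levels of $f\delta$ is determined up to isotopy by the numbers of turns on the edges, since any twisting of a tube can be absorbed where its edge is monotone. So we may assume that this foliation belongs to a finite list. Let $\Phi_K(f)$ be the $\sim_N$ class of $\delta\iota$.

\begin{lemma}\label{lem:class}
The following hold for all sufficiently large $N$, independently of $f$.
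\begin{enumerate}
\item For a given $n\ge n_0$, all positions with at most $n$ turns define the same class $\Phi_K(f)$.
\item Let $K'$ be a given anchor with $K\subset (K')^0$, whose second coordinate is a positive multiple of that of $K$ on $K$. If $f$ is standard on $K'$, then $\Phi_K(f)=\Phi_{K'}(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition \ref{prop:thin} and Lemma \ref{lem:flap}, two such positions are joined by a path that is constant on $K^*$, has boundedly many turns on $\Gamma$, and is homotopic to a path of the form $f\delta_s$. If the tubes are thin enough along it, there are boundedly many turns on $\iota(\Gamma_0)$ too.

(2) We use primes for the data of $K'$, so that $E'\subset W'\subset W$. By Lemma \ref{lem:structure}(1), the components of $E'$ whose boundaries are incompressible in $W$ can be isotoped into $E$. By Lemma \ref{lem:balls}, the other components lie in disjoint balls in the complement of these, and we can move those balls off $H$. So there is a $\chi\in\Diff_0(W\ \mathrm{rel}\ \partial W)$ such that $\chi(H)$ misses $E'$ and $\chi\iota$ is clear of $E'$. By Lemma \ref{lem:structure}(2), we may assume that $\chi(H)\subset H'$.

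Lemma \ref{lem:balls} gives an isotopy from $\chi\iota$ to $\iota'$ during which the image of $\Gamma_0$ misses $E'$. In general position, the graph misses the centers of the 3-handles and crosses the cocores of the 2-handles finitely many times. So we can replace the isotopy by a finite sequence of isotopies within $H'$ and disk moves between graphs in $H'$. None of these choices depends on $f$.

Let $\delta'$ be the position that defines $\Phi_{K'}(f)$. The number of turns of a graph in $H'$ for $f\delta'$ depends only on the foliation of $H'$, which belongs to a finite list. We put our choices in general position for each member of the list. Then $\delta'\chi$ is a position for $K$ with boundedly many turns, so $\delta'\chi\iota$ represents $\Phi_K(f)$ by (1). The sequence above and Lemma \ref{lem:flap} give $\delta'\chi\iota\sim_N\delta'\iota'$.
\end{proof}

\section{The symmetry groups of hyperbolic Heegaard splittings}\label{sec:main}

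\subsection{Balanced surfaces}

Let $\Sigma$ be the zero level of a Heegaard function, and let $X$ be a complex transverse to it. The {\it pattern} $P$ is the union of the arc components of $\Sigma$ in the faces. We call $X$ {\it rich} if some component of $P$ is non-elementary.

\begin{lemma}\label{lem:sign}
If $X$ is not rich, exactly one component of $X\setminus P$ is non-elementary. Call $X$ {\rm positive} or {\rm negative} according to the sign of the function on the part of the $1$-skeleton in this component. If a subdivision $X'$ of the cell decomposition is not rich, then neither is $X$, and their signs agree.
\end{lemma}

\begin{proof}
Cap off $P$ by disks in the 3-cells. This gives a closed two-sided surface with elementary components. The group $\pi_1(M)$ acts on the tree dual to its preimage in $\mathbb H^3$, with cyclic edge stabilizers. This group does not split over a cyclic subgroup, so it fixes a vertex. Every other vertex then has cyclic stabilizer. The components of $X\setminus P$ correspond to the complementary regions of the surface and carry their fundamental groups. This proves the first assertion.

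The pattern of $X'$ contains $P$, so $X'$ is rich if $X$ is. The non-elementary component of $X\setminus P$ is a union of disks. Its fundamental group is carried by the graph formed by its edge segments and by parallel copies of the adjacent arcs of $P$. This graph is connected, non-elementary and disjoint from $\Sigma$, so it determines the sign of $X'$ as well.
\end{proof}

Take a fine geodesic triangulation of $M$. Move its vertices independently and uniformly at random in small balls. This gives a probability space $\Omega$ of geodesic triangulations. For a tuple $\omega$ of at most four independent samples, let $X_\omega$ be the complex of their common subdivision into convex cells. It has boundedly many cells, and it is almost surely transverse to a given $\Sigma$. Each of its edges lies in an edge of one sample or in the intersection of faces of two samples. The random lines and planes involved have bounded densities with respect to the invariant measures. So Crofton's formula gives a constant $C$ such that
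\begin{equation}\label{eq:crofton}
\mathbb E\,\#\bigl(\Sigma\cap X_\omega^{(1)}\bigr)\le C\cdot\mathrm{area}(\Sigma).
\end{equation}

Let $p_+$ and $p_-$ be the probabilities that a single sample is positive and negative, and put $q(\Sigma)=p_+-p_-$. By dominated convergence, $q$ is continuous under smooth isotopy. If $\Sigma$ has small area and its negative side has small volume, then $q$ is close to $1$ by \eqref{eq:crofton}. If instead the positive side has small volume, $q$ is close to $-1$. Fix a number $A$. A Heegaard function of genus $g$ is {\it balanced} if its zero level has area at most $A$ and $|q|\le 1/10$.

\begin{proposition}\label{prop:balanced}
For all sufficiently large $N$, one can assign to each balanced function $f$ a $\sim_N$ class $\Phi(f)\subset\Diff_0(M)$ with the following property. Let $f_s$ be a smooth path of balanced functions, and let $\psi_0\in\Phi(f_0)$ and $\psi_1\in\Phi(f_1)$. Then there is an isotopy $\psi_s$ between them such that $f_s\psi_s$ is homotopic, relative to its ends, to an $N$-path.
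\end{proposition}

\begin{proof}
Put $n=1000\,CA$. Suppose that $X_\omega$ is rich and that its 1-skeleton meets $\Sigma=f^{-1}(0)$ in at most $n$ points. The complex and its co-oriented pattern belong to a finite list, up to isotopy. For each member of the list, fix an anchor $K$ that thickens the non-elementary components of the pattern. An identification with the listed member gives a $\psi\in\Diff_0(M)$ for which $f\psi$ is standard on $K$. There are finitely many identifications up to isotopy, and each determines $\psi$ up to isotopy through such maps. Set
\[ \Phi(f,\omega)=\psi\cdot\Phi_K(f\psi). \]
A position with few turns keeps its number of turns when the function is perturbed. So this class is unchanged by isotopies of $\psi$ of this kind, and it persists when $f$ varies slightly. Apply Lemma \ref{lem:class}(2) to the finitely many ways in which one listed member subdivides another. We find that, for large $N$, the class $\Phi(f,\omega)$ does not depend on the identification. It is also unchanged when samples are added to $\omega$, as long as there are at most four samples and at most $n$ points of intersection.

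Now let $\omega$ be a pair of samples. By Lemma \ref{lem:sign}, $X_\omega$ is rich unless both samples are positive or both are negative. So it is rich with probability at least
\[ 1-p_+^2-p_-^2\ \ge\ (1-q^2)/2\ >\ 0.49 . \]
Call two pairs {\it compatible} if their common subdivision is transverse to $\Sigma$ and its 1-skeleton meets $\Sigma$ in at most $n$ points. By \eqref{eq:crofton}, this fails with probability at most $0.001$. Call a pair {\it good} if it is rich and is compatible with a set of pairs of measure greater than $0.9$. The second condition fails with probability at most $0.01$, so good pairs exist. Any two good pairs are compatible with a common rich pair. Hence $\Phi(f,\omega)$ is the same for all good $\omega$, and we call it $\Phi(f)$.

A good pair remains good when $f$ varies slightly, because transversality persists on a compact set of pairs of measure greater than $0.9$. So the stated property holds on a short interval around each $s$. Concatenating finitely many such intervals proves it in general.
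\end{proof}

\subsection{Finite generation}

A {\it Heegaard foliation} is a family $S_t$, $0\le t\le1$, of parallel Heegaard surfaces that fills $M$ and degenerates to spines at $t=0$ and $t=1$. We use the following result. Part (2) is what the proof of Theorem 2.2 of \cite{CGK18} provides, and the numbers refer to the arXiv version.

\begin{theorem}[{Colding-Gabai-Ketover \cite[Lemma 1.4 and Theorem 2.2]{CGK18}}]\label{thm:CGK}
\leavevmode
\begin{enumerate}
\item Two Heegaard foliations with a common co-oriented leaf are joined by a path of Heegaard foliations with that leaf.
\item Let $\Sigma_u$, $u\in[0,1]^2$, be the sweepout formed by a path of Heegaard foliations of genus $g$ in a closed hyperbolic $3$-manifold $M$. There is a smooth family $\chi_u\in\Diff_0(M)$, equal to the identity on the boundary of the square, such that
\[ \mathrm{area}(\chi_u(\Sigma_u))\le 1+\max\Bigl\{4\pi(g-1),\ \sup_{v\in\partial[0,1]^2}\mathrm{area}(\Sigma_v)\Bigr\}. \]
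\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
For every Heegaard handlebody $V$ in a closed orientable hyperbolic $3$-manifold $M$, the group $\G(M,V)$ is finitely generated. Equivalently, $\MCG_+(M,V)$ is generated by eyeglass twists together with finitely many further elements.
\end{theorem}

\begin{proof}
Fix a Heegaard foliation $S_t$ with $S_{1/2}=\partial V$ and $S_0\subset V$. Choose an isotopy $\theta_t$, $0<t<1$, with $\theta_{1/2}=\mathrm{id}$ and $\theta_t(\partial V)=S_t$. Put
\[ A=1+\max\{4\pi(g-1),\ \sup\nolimits_t\mathrm{area}(S_t)\}. \]

The set of $t$ for which $h\theta_t^{-1}$ is balanced is compact. For each such $t$, a generic isotopy from a member of $\Phi(h\theta_t^{-1})$ to $\theta_t$ has finitely many turns. So $\theta_t\in\Phi(h\theta_t^{-1})$ once $N$ is large enough. Since $\Phi$ persists under small changes, the same $N$ works for nearby $t$. We fix one $N$ that works for all these $t$ and for Proposition \ref{prop:balanced}.

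Let $\phi\in\MCG_+(M,V)$ be represented by an element of $\Diff_0(M)$. Carry the foliation along an isotopy from the identity to $\phi$. Then return to the original foliation by Theorem \ref{thm:CGK}(1), keeping $\partial V$ as the middle leaf. Apply Theorem \ref{thm:CGK}(2) to this loop of foliations. We obtain a family of surfaces of area at most $A$, parametrized by $(s,t)\in[0,1]\times(0,1)$, that equals $S_t$ for $s=0$ and $s=1$. By isotopy extension, it has the form $\theta_{s,t}(\partial V)$, where $\theta_{0,t}=\theta_t$ and $\theta_t^{-1}\theta_{1,t}$ represents $\phi$.

The function $q$ is close to $1$ near the bottom of the square and close to $-1$ near the top. So there is a path from some point $(0,t_0)$ to some point $(1,t_1)$ along which $|q|<1/10$. Along it, the functions $h\theta_{s,t}^{-1}$ are balanced. Continue from $h\theta_{1,t_1}^{-1}$ to $h\theta_{t_1}^{-1}$ through Heegaard functions with the same handlebody. Altogether we have a path $f_s$ of balanced functions from $h\theta_{t_0}^{-1}$ to $h\theta_{t_1}^{-1}$, with monodromy $\theta_{1,t_1}\theta_{t_0}^{-1}$.

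Apply Proposition \ref{prop:balanced} with $\psi_0=\theta_{t_0}$ and $\psi_1=\theta_{t_1}$. The path $f_s\psi_s$ is a loop at $h$ that is homotopic to an $N$-loop. By Lemma \ref{lem:monodromy}, its monodromy is $\theta_{t_1}^{-1}\theta_{1,t_1}=\phi$.

The number $N$ does not depend on $\phi$. By Proposition \ref{prop:tame}, all these elements $\phi$ lie in one finitely generated subgroup of $\G(M,V)$. They form a subgroup of finite index, because the mapping class group of $M$ is finite. Hence $\G(M,V)$ is finitely generated.
\end{proof}

\end{document}
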